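\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\les}{\leqslant_{\rm s}}
\newcommand{\lss}{<_{\rm s}}
\newcommand{\la}{\lambda}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\hf}{\tfrac12}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\vol}{ex}

\title{Uncrossing inequalities and Schur maximal skew shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Lam--Postnikov--Pylyavskyy inequality can be applied at a single crossing of two skew shapes, whatever the shapes do elsewhere. We use this to prove the McNamara--Pylyavskyy--van Willigenburg conjecture: among connected skew shapes with given numbers of boxes and rows, the ribbon which follows the diagonal is the largest in the Schur positivity order. More generally, we show that there is a largest shape for every number of connected components, and that it is computed by the Euclidean algorithm.
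\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
For symmetric functions $f$ and $g$, write $f\les g$ if $g-f$ is a nonnegative combination of Schur functions, and $f\lss g$ if in addition $f\ne g$. Deciding when $s_A\les s_B$ for skew shapes $A$ and $B$ is a basic open problem. Already the top of this order has been unknown. The disjoint union of $N$ single boxes lies above every shape of size $N$, but once the shapes are required to be connected there was only a conjectural answer.

In this paper we find the maximal shapes, for every number of connected components. The method is a local-to-global argument. We prove that two kinds of local moves on ribbons always increase the Schur function. We then show that there is only one configuration in which no move is available.

Both moves come from a new inequality for products of skew Schur functions. It allows one to undo a single crossing of two shapes and keep the other crossings in place. We begin with the background; the main results are in \S\ref{ss:main}.

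\subsection{Lam--Postnikov--Pylyavskyy inequality}
Let $\la\vee\nu$ and $\la\wedge\nu$ denote the union and the intersection of Young diagrams.

\begin{thm}[LPP inequality {\cite[Thm.~5]{LPP}}]\label{t:LPP}
For all skew shapes $\la/\mu$ and $\nu/\rho$, we have:
\begin{equation}\tag{LPP}\label{eq:LPP}
s_{\la/\mu}\, s_{\nu/\rho}\ \les\ s_{(\la\wedge\nu)/(\mu\wedge\rho)}\, s_{(\la\vee\nu)/(\mu\vee\rho)}.
\end{equation}
\end{thm}

This inequality has recently been extended in several directions. Chan, Chen, Pak and Soskin \cite{CCPS} proved a four functions version, which compares weighted sums of shapes. Speyer \cite{Spe} proved a log-concavity conjecture containing the straight shape case, and Le and Nguyen \cite{LN} extended his theorem to skew shapes. Guo, Kang, Liu and Xiong \cite{GKLX} proved the $K$-theoretic version conjectured by Thomas and Yong. In these results one rule is applied to all rows of the two shapes. Our extension acts on a part of the shapes only.

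\subsection{Maximal connected shapes}
A \emph{ribbon} is a connected skew shape with no $2\times2$ square. For a vector $\ba=(m,l)$ of positive integers, the \emph{diagonal ribbon} $B_\ba$ is the ribbon with $m$ columns and $l$ rows whose bottom $j$ rows contain
\[
\big\lfloor j(m+l)/l\big\rfloor \ \text{ boxes}, \qquad 1\le j<l.
\]
It has $m+l-1$ boxes. They are the boxes of the $l\times m$ rectangle whose interior or top left corner meets the rising diagonal. For example, $B_{(8,5)}$ has rows of lengths $2,3,2,3,2$.

The following conjecture is due to McNamara and Pylyavskyy, and was published by McNamara and van Willigenburg \cite{MvW}.

\begin{conj}[\cite{MvW}]\label{c:MvW}
The Schur positivity order on connected skew shapes with $N$ boxes has exactly $N$ maximal elements, namely $s_{B_{(N+1-l,\,l)}}$ for $1\le l\le N$.
\end{conj}

It was shown in \cite{MvW} that every maximal shape is a ribbon whose rows have nearly equal lengths, as do its columns. Tom and van Willigenburg \cite{TvW} found further necessary conditions; see also \cite{KWvW} for inequalities between ribbons. The difficulty is to determine the order in which the long and the short rows appear. To our knowledge the conjecture has remained open.

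\subsection{Main results}\label{ss:main}
Throughout, only nonempty rows and columns of a shape are counted.

\begin{thm}[diagonal inequality]\label{t:conn}
Let $A$ be a connected skew shape with $N$ boxes and $l$ rows. Then:
\[
s_A\ \les\ s_{B_{(N+1-l,\,l)}},
\]
with equality only if $A$ is the diagonal ribbon or its rotation by $180^\circ$. Moreover, Conjecture~\ref{c:MvW} holds.
\end{thm}

This is the case $c=1$ of our main theorem. A vector in $\zz^2$ is \emph{primitive} if its coordinates are coprime. Call two nonzero vectors $\ba,\bb\in\nn^2$ \emph{compatible} if either $|\det(\ba,\bb)|=1$, or they are parallel and at least one of them is primitive.

\begin{thm}[Main theorem]\label{t:main}
Let $1\le c\le l\le N$. There is a unique multiset $\{\ba_1,\dots,\ba_c\}$ of pairwise compatible vectors with positive coordinates and with sum $(N+c-l,\,l)$. For every skew shape $A$ with $N$ boxes, $l$ rows and $c$ connected components, we have:
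\begin{equation}\label{eq:main}
s_A\ \les\ s_{B_{\ba_1}}\cdots\, s_{B_{\ba_c}}.
\end{equation}
Equality holds if and only if the components of $A$ are $B_{\ba_1},\dots,B_{\ba_c}$, up to order and $180^\circ$ rotations. For fixed $N$ and $c$, the right hand sides are pairwise incomparable. They are therefore the $N-c+1$ maximal elements among shapes with $N$ boxes and $c$ components.
\end{thm}

The vectors are computed by the Euclidean algorithm, see Lemma~\ref{l:unique}. For $c=l$ all components are single rows, and \eqref{eq:main} is the classical fact that a product of complete symmetric functions is largest when the degrees are balanced.

\begin{ex}
Let $N=7$, $l=4$ and $c=3$. Then $(6,4)=(1,1)+(2,1)+(3,2)$, so the maximum is $s_1\,s_2\,s_{32/1}$. Let $N=10$, $l=5$ and $c=3$. Then $(8,5)=(2,1)+(3,2)+(3,2)$, so the maximum is $s_2\,s_{32/1}^2$.
\end{ex}

\subsection{Uncrossing inequalities}\label{ss:uncross}
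Let $\cP^\ell$ be the set of partitions with at most $\ell$ parts. The \emph{profile} of $\la\in\cP^\ell$ is the function
\[
\la\pr{d}\ :=\ \#\{1\le i\le\ell \,:\, \la_i-i\ge d\},\qquad d\in\zz .
\]
The box $(i,j)$ lies on \emph{diagonal} $j-i$. The boxes of $\la/\mu$ on diagonal $d$ occupy the rows $\mu\pr d<i\le\la\pr d$. We say that $\la/\mu$ is \emph{above} $\nu/\rho$ on diagonal $d$ if $\la\pr d\le\rho\pr d$.

Suppose that $\la/\mu$ is above $\nu/\rho$ on diagonal $e$, and that $\nu/\rho$ is above $\la/\mu$ on diagonal $e'>e$. Define partitions $\la^-,\la^+\in\cP^\ell$ by
\begin{equation}\label{eq:pm}
\big(\la^-\pr d,\ \la^+\pr d\big)\ :=\
\begin{cases}
\big(\la\pr d,\ \nu\pr d\big) & \text{for } d\le e,\\
\big(\min\{\la\pr d,\nu\pr d\},\ \max\{\la\pr d,\nu\pr d\}\big) & \text{for } e\le d\le e',\\
\big(\nu\pr d,\ \la\pr d\big) & \text{for } d\ge e'.
\end{cases}
\end{equation}
Define $\mu^-,\mu^+$ from $\mu,\rho$ in the same way. The assumptions ensure that the cases agree at $e$ and at $e'$.

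\begin{thm}[local LPP inequality]\label{t:local}
Under these assumptions, we have:
\begin{equation}\tag{local LPP}\label{eq:local}
s_{\la/\mu}\,s_{\nu/\rho}\ \les\ s_{\la^-/\mu^-}\,s_{\la^+/\mu^+}.
\end{equation}
\end{thm}

For $e\ll0\ll e'$ the assumptions always hold, and we recover \eqref{eq:LPP}. The new feature is that nothing is required of the shapes outside of $[e,e']$. They may cross there any number of times.

For ribbons this takes a simple form. Read a ribbon from its southwest end, writing $0$ for a step to the right and $1$ for a step up. Let $r_w$ be the skew Schur function of the ribbon with word $w$; the empty word gives a single box. Let $\bar w$ be the reversal of $w$. To compare two words, append the letter $\hf$ to each and use the lexicographic order. For example, $0<01<\varnothing<10<1$.

\begin{thm}[ribbon uncrossing inequality]\label{t:rib}
For all binary words $u>v$ and $f<g$, we have:
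\[
r_{\bar u g}\,r_{\bar v f}\ \lss\ r_{\bar u f}\,r_{\bar v g}.
\]
\end{thm}

\begin{cor}[flip inequality]\label{c:flip}
For all binary words $u>v$, we have \ $r_{\bar u\,10\,v}\ \lss\ r_{\bar u\,01\,v}$.
\end{cor}

When $u<v$, reversing both words gives the opposite inequality. Thus two ribbons which differ by flipping one corner are always comparable.

\subsection{Descent sets}
Theorem~\ref{t:conn} says that one descent set is the most frequent among those of its size, in many families at once. Let
\[
D_{N,l}\ :=\ \big\{\lfloor j(N+1)/l\rfloor \,:\, 1\le j<l\big\}.
\]

\begin{cor}\label{c:des}
Let $\mathcal A$ be the set of standard Young tableaux of a given shape of size $N$, or a conjugacy class in $S_N$, or the set of permutations in $S_N$ with a given number of inversions. Among all $D\subseteq\{1,\dots,N-1\}$ of size $l-1$, the number of elements of $\mathcal A$ with descent set $D$ is largest for $D=D_{N,l}$.
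\end{cor}

\subsection{Paper structure}
Section~\ref{s:def} fixes the notation. In Section~\ref{s:TL} we recall the two facts about Temperley--Lieb immanants which underlie both \cite{LPP} and \cite{CCPS}, and add a vanishing lemma. This lemma yields Theorem~\ref{t:local} in Section~\ref{s:local}. We specialize to ribbons in Section~\ref{s:rib}. In Section~\ref{s:stable} we find the ribbons which cannot be improved by a flip. The main theorem is proved in Section~\ref{s:main}, and Section~\ref{s:fin} contains final remarks.

\section{Definitions and notation}\label{s:def}

\subsection{Shapes}
We use English notation and the standard facts about symmetric functions from \cite[Ch.~7]{EC}. Connected means edge-connected. The function $s_A$ is the product of the skew Schur functions of the components of $A$. Its degree in $x_1$ is the number of columns of $A$. Applying the involution $\omega$ for the rows, we see that
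\begin{equation}\label{eq:rc}
s_A\les s_B \quad\Longrightarrow\quad A \text{ has at most as many rows, and at most as many columns, as } B.
\end{equation}

For $\la\in\cP^\ell$, let $M_\la:=\{\la_i-i+\hf : 1\le i\le\ell\}$. Then $\la\pr d$ is the number of elements of $M_\la$ greater than $d$. Profiles are exactly the functions $\zz\to\zz$ with steps $0$ and $-1$ which equal $\ell$ for $d\le-\ell$ and vanish for large $d$. The Jacobi--Trudi identity reads
\begin{equation}\label{eq:JT}
s_{\la/\mu}\ =\ \det\big(h_{m-n}\big)_{n\in M_\mu,\ m\in M_\la},
\end{equation}
where $h_0=1$ and $h_k=0$ for $k<0$.

\subsection{Ribbons and paths}
We use two classical identities:
\begin{equation}\label{eq:rib}
r_w=r_{\bar w},\qquad r_x\,r_y=r_{x0y}+r_{x1y}.
\end{equation}

A \emph{path of type} $(M,l)$, where $M\ge1$ and $l\in\zz$, is a function $H$ on $\{0,\dots,M\}$ with $H(0)=0$, $H(M)=l$, and $H(j)\in\zz+\hf$ for $0<j<M$. Its \emph{increments} are $b_j:=H(j)-H(j-1)$. The two \emph{straight paths} of this type are given for $0<j<M$ by
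\[
H^+(j):=\lfloor jl/M\rfloor+\hf,\qquad H^-(j):=\lceil jl/M\rceil-\hf .
\]
Both stay within $\hf$ of the line $jl/M$. They pass above and below its interior lattice points, respectively. They are exchanged by the \emph{central symmetry} $H(j)\mapsto l-H(M-j)$, which reverses the increments.

A ribbon with word $w$, with $N$ boxes and $l$ rows, gives the path $H_w$ of type $(N+1,l)$ with increments
\[
\hf,\ w_1,\ \dots,\ w_{N-1},\ \hf .
\]
The boxes correspond to the points $j=1,\dots,N$. The diagonal ribbon has its ones in the positions $D_{N,l}$, so its path is $H^-$. Its rotation has path $H^+$.

\section{Temperley--Lieb immanants}\label{s:TL}

\subsection{The Rhoades--Skandera theorem}
Let $m_1\le\dots\le m_k$ and $n_1\le\dots\le n_k$ lie in $\zz+\hf$, and let $X:=(h_{m_j-n_i})_{1\le i,j\le k}$. Mark the points $m_j$ on the top edge of a horizontal strip and the points $n_i$ on its bottom edge, separating equal points slightly. A \emph{link pattern} is a perfect matching of these $2k$ points by disjoint arcs in the strip.

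A pair $I,J\subseteq\{1,\dots,k\}$ with $|I|=|J|$ defines a \emph{coloring}. The points $m_j$ with $j\in J$ and the points $n_i$ with $i\notin I$ are white, and the others are black. A link pattern \emph{fits} the coloring if every arc joins a white point to a black point. We write $\bar I,\bar J$ for the complements.

\begin{thm}[Rhoades--Skandera \cite{RS05,RS06}]\label{t:RS}
To every link pattern $\kappa$ one can assign a symmetric function $\Imm_\kappa=\Imm_\kappa(X)$, the Temperley--Lieb immanant, so that:
\begin{enumerate}
\item[(a)] $0\les\Imm_\kappa$;
\item[(b)] for all $I,J$ as above, $\det X_{I,J}\,\det X_{\bar I,\bar J}=\sum_\kappa\Imm_\kappa$, where the sum is over the link patterns which fit the coloring.
\end{enumerate}
\end{thm}

Part (a) rests on a theorem of Haiman \cite{Hai}. See also \cite{LPP} and \cite[\S6]{CCPS} for these statements.

\subsection{A vanishing lemma}
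An arc \emph{spans} the integer $d$ if one of its ends is less than $d$ and the other is greater than $d$. Let
\[
\delta(d)\ :=\ \#\{j: m_j>d\}-\#\{i: n_i>d\}.
\]

\begin{lemma}\label{l:van}
Suppose that $\Imm_\kappa\ne0$. Then:
\begin{enumerate}
\item[(i)] two equal points on the same edge of the strip are joined by an arc of $\kappa$;
\item[(ii)] for every integer $d$, at most $\delta(d)$ arcs of $\kappa$ span $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choosing a white end for each arc of $\kappa$ in any way gives a coloring which $\kappa$ fits. It has $k$ white points, so $|I|=|J|$. By Theorem~\ref{t:RS}, neither minor in (b) can vanish for such a coloring.

If two equal points lie on different arcs, color both white. Then one of the minors has two equal rows or columns. This proves (i).

Suppose that $t$ arcs span $d$. Color the right end of each of them black. Among the points greater than $d$, let $w,b$ be the numbers of white and black top points, and let $w',b'$ be the numbers of white and black bottom points. Then
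\[
(w+b)-(w'+b')=\delta(d)\qquad\text{and}\qquad (w+w')-(b+b')=-t,
\]
so $2(w-b')=\delta(d)-t$. The matrix $X_{I,J}$ has $b'$ rows with $n_i>d$. These rows vanish outside of its $w$ columns with $m_j>d$. Since the minor is nonzero, we have $b'\le w$. Hence $t\le\delta(d)$.
\end{proof}

\section{Proof of the local LPP inequality}\label{s:local}

We use Section~\ref{s:TL} with $k=2\ell$. The top points are the multiset union of $M_\la$ and $M_\nu$, and the bottom points are the multiset union of $M_\mu$ and $M_\rho$. Color $M_\la$ and $M_\rho$ white, and color $M_\nu$ and $M_\mu$ black. By \eqref{eq:JT}, the left hand side of \eqref{eq:local} is the sum of $\Imm_\kappa$ over the patterns which fit this \emph{old coloring}.

The operation \eqref{eq:pm} preserves the sum of the two profiles. Hence $\la^-,\la^+$ give the same top points and $\mu^-,\mu^+$ give the same bottom points. The right hand side of \eqref{eq:local} is therefore the analogous sum for a \emph{new coloring} of the same points.

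Let $\kappa$ fit the old coloring, and suppose that $\Imm_\kappa\ne0$. By Theorem~\ref{t:RS}(a), it suffices to show that $\kappa$ fits the new coloring. By Lemma~\ref{l:van}(i), each pair of equal points is joined by an arc. Such an arc fits both colorings and spans no integer, so we erase these pairs.

\subsection{Heights}
Walk along the top edge from right to left, and then along the bottom edge from left to right. Start at height $0$, go up by one at each white point of the old coloring, and go down by one at each black point. At the integer position $d$ the height is
\begin{equation}\label{eq:ht}
\la\pr d-\nu\pr d \ \text{ on the top edge},\qquad \mu\pr d-\rho\pr d\ \text{ on the bottom edge}.
\end{equation}
Call a marked point \emph{positive} if its step joins two nonnegative heights, and \emph{negative} otherwise. The points visited between the two ends of an arc are matched among themselves, so their steps cancel. Hence the two ends of an arc are steps between the same two heights. In particular, every arc is either positive or negative.

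\subsection{No positive arc spans $e$}
At position $e$ we have $\mu\pr e\le\la\pr e\le\rho\pr e\le\nu\pr e$. Let
\[
\alpha:=\nu\pr e-\la\pr e\ge0,\qquad \beta:=\rho\pr e-\mu\pr e\ge0.
\]
Since $\delta(e)=\la\pr e+\nu\pr e-\mu\pr e-\rho\pr e$, we have
\begin{equation}\label{eq:ab}
\alpha+\beta\ =\ \delta(e)+2\big(\rho\pr e-\la\pr e\big)\ \ge\ \delta(e).
\end{equation}

The part of the walk to the left of $e$ goes from height $-\alpha$ to height $-\beta$. Delete from it the arcs with both ends to the left of $e$. Such an arc encloses only arcs of the same kind, so the remaining steps keep their heights. What is left is a walk from $-\alpha$ to $-\beta$ with one step for each arc spanning $e$.

If one of these arcs were positive, this walk would reach height $1$. It would then have at least $(\alpha+1)+(\beta+1)$ steps. By \eqref{eq:ab}, this contradicts Lemma~\ref{l:van}(ii). So no positive arc spans $e$.

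Exchanging the roles of the two shapes, the same argument shows that no negative arc spans~$e'$.

\subsection{Recoloring}
By \eqref{eq:pm} and \eqref{eq:ht}, passing to the new coloring changes a height $\eta$ at position $d$ as follows. It stays $\eta$ for $d\le e$, becomes $-|\eta|$ for $e\le d\le e'$, and becomes $-\eta$ for $d\ge e'$. So the points which change color are the positive points to the right of $e$, together with the negative points to the right of $e'$. We have just shown that each of these two sets is a union of arcs of $\kappa$. Thus every arc changes color at both ends or at neither, and $\kappa$ fits the new coloring. This proves Theorem~\ref{t:local}. \qed

\section{Ribbon inequalities}\label{s:rib}

\subsection{Proof of Theorem~\ref{t:rib}}
Let a ribbon with word $w$ be written as $\la/\mu$, and set $P(d):=\hf(\la\pr d+\mu\pr d)$. Then $\la\pr d=\lceil P(d)\rceil$ and $\mu\pr d=\lfloor P(d)\rfloor$. On the diagonals of the ribbon and the two adjacent ones, $-P$ is a translate of the path $H_w$.

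Let $A$ and $B$ be the ribbons with words $\bar vf$ and $\bar ug$. Place them so that the box between $\bar v$ and $f$ coincides with the box between $\bar u$ and $g$. Write both as skew shapes of partitions in $\cP^\ell$, for a large $\ell$, and let $P_A,P_B$ be the corresponding functions. Let $e$ and $e'$ be the nearest diagonals, to the left and to the right of the common box, on which $P_A\ne P_B$.

Moving left from the common box, $P_A$ and $P_B$ increase by the letters of $v\hf$ and $u\hf$. Since $u>v$, we get $P_A(e)<P_B(e)$. Both values lie in $\hf\zz$, so $\lceil P_A(e)\rceil\le\lfloor P_B(e)\rfloor$. Thus $A$ is above $B$ on diagonal $e$. Moving right, the two functions decrease by the letters of $f\hf$ and $g\hf$. Since $f<g$, the ribbon $B$ is above $A$ on diagonal $e'$.

The ribbons coincide strictly between $e$ and $e'$. Hence \eqref{eq:pm} exchanges their right parts, and Theorem~\ref{t:local} gives $r_{\bar vf}\,r_{\bar ug}\les r_{\bar vg}\,r_{\bar uf}$.

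It remains to show that the two sides differ. Let $\vol$ be the ring homomorphism which sends a homogeneous function of degree $N$ to its coefficient of $x_1\cdots x_N$ divided by $N!$. Then $\vol(r_w)$ is the volume of the set of $x\in[0,1]^N$ such that $x_i>x_{i+1}$ exactly when $w_i=1$. Define functions on $(0,1)$ by
\[
\phi_\varnothing:=1,\qquad \phi_{0w}(x):=\int_x^1\phi_w,\qquad \phi_{1w}(x):=\int_0^x\phi_w,\qquad \psi_w(x):=\phi_w(1-x).
\]
Integrating last over the coordinate of the distinguished box gives $\vol(r_{\bar uf})=\int_0^1\psi_u\phi_f$.

We claim that $\phi_u/\phi_v$ is strictly increasing whenever $u>v$. If $u\hf$ and $v\hf$ have different first letters, this holds because $\phi_{1w}$ is strictly increasing, $\phi_\varnothing$ is constant and $\phi_{0w}$ is strictly decreasing. Adding a common first letter replaces the ratio by its average over $(0,x)$ or over $(x,1)$ with respect to the weight $\phi_v$. This preserves strict monotonicity, which proves the claim.

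Thus $\psi_u/\psi_v$ and $\phi_f/\phi_g$ are both strictly decreasing, and
\[
\vol\big(r_{\bar uf}r_{\bar vg}-r_{\bar ug}r_{\bar vf}\big)\ =\ \iint_{x<y}
\begin{vmatrix}\psi_u(x)&\psi_u(y)\\ \psi_v(x)&\psi_v(y)\end{vmatrix}\cdot
\begin{vmatrix}\phi_f(x)&\phi_f(y)\\ \phi_g(x)&\phi_g(y)\end{vmatrix}\,dx\,dy\ >\ 0.
\]
This completes the proof. \qed

\subsection{Proof of Corollary~\ref{c:flip}}
By \eqref{eq:rib}, we have
\[
r_{\bar u01v}=r_{\bar u0}\,r_v-r_{\bar u00v}\qquad\text{and}\qquad r_{\bar u10v}=r_{\bar u}\,r_{0v}-r_{\bar u00v}.
\]
Subtracting and reversing two of the words gives
\[
r_{\bar u01v}-r_{\bar u10v}\ =\ r_{\bar u0}\,r_{\bar v}-r_{\bar u}\,r_{\bar v0}.
\]
Now apply Theorem~\ref{t:rib} with $f=0$ and $g=\varnothing$. \qed

\begin{ex}
For $u=100$ and $v=011$, the difference is
\[
(s_{41}+s_{32})\,s_{211}-s_{31}\,s_{311}\ =\ s_{531}+s_{5211}+s_{4311}+s_{4221}+s_{42111}+s_{32211}.
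\]
Here the two ribbons separate and then cross again. In this position \eqref{eq:LPP} would undo the second crossing as well, and would give a different inequality.
\end{ex}

\section{Stable paths}\label{s:stable}

Let $H$ be a path of type $(M,l)$. For $0<j<M$ and $1\le t\le\min\{j,M-j\}$, let
\[
S_j(t)\ :=\ H(j+t)+H(j-t)-2H(j)\ =\ \sum_{i=0}^{t-1}\,(b_{j+1+i}-b_{j-i}).
\]
We call $H$ \emph{unstable at $j$} if, for some sign $\varepsilon$, the sequence $\varepsilon S_j(1),\varepsilon S_j(2),\dots$ begins with zero or more ones followed by a term greater than one. The path is \emph{stable} if there is no such $j$. Stability is preserved by negation, by the central symmetry, and by adding an integer to all increments. These operations also send straight paths to straight paths.

For the path $H_w$ of a ribbon, instability occurs exactly at the factorizations $w=\bar u\,01\,v$ with $u<v$ and $w=\bar u\,10\,v$ with $u>v$. In both cases, flipping the corner strictly increases $r_w$, by Corollary~\ref{c:flip}.

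\begin{lemma}\label{l:incr}
Any two increments of a stable path differ by at most $1$.
\end{lemma}

\begin{proof}
Suppose that $|b_p-b_q|\ge\frac32$, where $p<q$ and $q-p$ is minimal. Since $|S_p(1)|\le1$, we have $q-p\ge2$. The increments strictly between $b_p$ and $b_q$ are integers within distance $1$ of both. So they all equal one integer $k$. Then $b_p$ and $b_q$ lie on opposite sides of $k$, and one of them is at distance exactly $1$ from $k$. By the symmetries, we may assume that $b_p=k+1$ and $b_q<k$. As $b_p$ is an integer, $p\ge2$.

We have $S_p(1)=-1$. Let $i_0:=\min\{p-1,\,q-p-1\}$. For $1\le i\le i_0$, the minimality of $q-p$ gives $b_{p-i}\ge k$, while $b_{p+1+i}\le k$. For $i=i_0$ one of these inequalities is strict, because $b_1$ is not an integer and $b_q<k$. So the first term of $S_p$ different from $-1$ exists and is less than $-1$. Thus the path is unstable at $p$, a contradiction.
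\end{proof}

\begin{lemma}\label{l:stable}
Every stable path is straight.
\end{lemma}

\begin{proof}
We use induction on $M$, the case $M=1$ being trivial. For $M\ge2$, the increments $b_1,b_M$ lie in $\zz+\hf$ and the others are integers. We apply Lemma~\ref{l:incr}.

If $b_1\ne b_M$, then $\{b_1,b_M\}=\{k-\hf,k+\hf\}$ and all other increments equal $k$. So $l=kM$ and $H(j)=kj\pm\hf$, which is straight.

If $b_1=b_M$, subtract an integer from all increments so that $b_1=b_M=\hf$. Then $H=H_w$ for a binary word $w$, and $1\le l<M$. Interpolate $H$ linearly, and let $G(i)$ be the point at which it takes the value $i$. Then $G(0)=0$ and $G(l)=M$. For $0<i<l$, the point $G(i)$ is the midpoint of the step of the $i$-th letter $1$. So $G$ is a path of type $(l,M)$, with all increments at least $1$.

We claim that $G$ is stable. Suppose that it is unstable at $i$. The central symmetry changes the sign of $S$, so we may assume that for some $\tau\ge1$,
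\[
S^G_i(t)=-1\ \text{ for } t<\tau,\qquad S_i^G(\tau)<-1 .
\]
In particular, $G(i)-G(i-1)\ge G(i+1)-G(i)+1\ge2$. Hence the $i$-th letter $1$ of $w$ is preceded by a letter $0$. Write $w=\bar u\,01\,v$ accordingly, and let $j:=G(i)-\hf$ be the point between these two letters. Set
\[
x_t:=G(i+t)-j,\qquad y_t:=j-G(i-t).
\]
Then $x_t-y_t=S_i^G(t)+1$. So $x_t=y_t$ for $t<\tau$, and $x_\tau<y_\tau$.

The $t$-th nonzero letter of $v\hf$ is in position $\lceil x_t\rceil-1$. It equals $\hf$ if $x_t$ is an integer, and $1$ otherwise. The same holds for $u\hf$ and $y_t$. Thus the first $\tau-1$ nonzero letters of the two words agree. If $\lceil x_\tau\rceil<\lceil y_\tau\rceil$, the next one comes earlier in $v\hf$. Otherwise it comes in the same position, and equals $1$ in $v\hf$ and $\hf$ in $u\hf$. In both cases $u<v$. So $H$ is unstable at $j$, a contradiction.

By induction $G$ is straight. Up to the central symmetry, $G(i)=\lfloor iM/l\rfloor+\hf$ for $0<i<l$. Then for $0<j<M$,
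\[
H(j)\ =\ \hf+\#\{i\ge1 : iM/l<j\}\ =\ \lceil jl/M\rceil-\hf\ =\ H^-(j). \qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\subsection{Three lemmas}
The first lemma is known, see \cite{MvW}. We include the short proof.

\begin{lemma}\label{l:thin}
Let $A$ be a connected skew shape which is not a ribbon, and let $R$ be the ribbon with the same row lengths. Then $s_A\lss s_R$.
\end{lemma}

\begin{proof}
Suppose that rows $i$ and $i+1$ share at least two columns. Move rows $1,\dots,i$ one step to the right. In a semistandard filling, an entry of row $i+1$ which still has a box above it now lies below a weakly smaller entry than before. The reading word is unchanged. So Littlewood--Richardson fillings remain Littlewood--Richardson fillings, and the Schur function weakly increases. It changes, since the number of columns grows. Repeating this move leads to $R$.
\end{proof}

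\begin{lemma}\label{l:cross}
If vectors $\ba,\bb$ with positive coordinates are not compatible, then $s_{B_\ba}s_{B_\bb}\lss r_x\,r_y$ for two ribbons with the same total numbers of boxes and of rows.
\end{lemma}

\begin{proof}
Apply the unimodular map $(m,l)\mapsto(m+l,l)$, so that $\ba$ and $\bb$ become the types of the two paths. By \eqref{eq:rib}, we may use either straight path for each ribbon. We first find straight paths $H,H'$, translated by lattice vectors, with the following property:
\begin{equation}\tag{$*$}
\text{their domains meet in an interval } [j_0,j_1], \text{ and } H-H' \text{ has opposite signs at } j_0 \text{ and } j_1 .
\end{equation}
Let $L,L'$ be the line segments which $H,H'$ approximate. At $j_0$, and likewise at $j_1$, one of the two paths ends at a lattice point on its segment. The other path either ends there too, or has a value in $\zz+\hf$ within $\hf$ of its own segment. So at these points $H-H'$ has the same sign as $L-L'$, provided that $L-L'\ne0$. There are three cases.

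\smallskip
\emph{Case 1. Both vectors are primitive.} Then $|\det(\ba,\bb)|\ge2$. By Pick's formula, there is a lattice point $z=s\ba-t\bb$ with $0<s,t<1$. The segments from $0$ to $\ba$ and from $z$ to $z+\bb$ cross at an interior point of both. This gives $(*)$.

\smallskip
\emph{Case 2. The vectors are not parallel, and one of them, say $\ba$, is not primitive.} Let $L'$ start at an interior lattice point of $L$. Then $L-L'\ne0$ at $j_1$. At $j_0$ the difference $H-H'$ is $\hf$ or $-\hf$, according to the choice $H=H^+$ or $H=H^-$. One of the two choices gives $(*)$.

\smallskip
\emph{Case 3. The vectors are parallel, and neither is primitive.} Let $L'$ start at the last interior lattice point of $L$. Then the right end of $L$ is an interior lattice point of $L'$. Take the upper straight path for both ribbons. Then $H-H'$ equals $\hf$ at $j_0$ and $-\hf$ at $j_1$.

\smallskip
Now assume $(*)$, and name the paths so that $H-H'$ is negative at $j_0$. This difference is an integer at the interior points of $[j_0,j_1]$. It changes by at most $1$ in each step, and by at most $\hf$ in the first and last steps. So it cannot pass from a negative to a positive value in one step. Hence there is a nonempty run of zeros, with a negative value just before it and a positive value just after it.

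A point of this run corresponds to a box in each ribbon. Cut the words at these boxes, writing $\bar ug$ for $H$ and $\bar vf$ for $H'$. The first increments which differ, on either side of the cut, are larger for $H$. That is, $u>v$ and $g>f$. By Theorem~\ref{t:rib}, we can take $x=\bar uf$ and $y=\bar vg$.
\end{proof}

\begin{lemma}\label{l:unique}
A multiset of $c$ pairwise compatible nonzero vectors in $\nn^2$ is determined by $c$ and by its sum $(X,Y)$.
\end{lemma}

\begin{proof}
We use induction on $X+Y$. By symmetry, assume that $X\ge Y$. If $Y=0$, then all vectors but at most one equal $(1,0)$, and the claim is clear. Let $Y>0$.

Suppose that $X<c$, so also $Y<c$. Then some vector has first coordinate $0$, and some vector has second coordinate $0$. Being compatible, they are $(0,1)$ and $(1,0)$. Every vector compatible with both lies in $\{0,1\}^2$. So the multiset consists of $c-X$ copies of $(0,1)$, of $c-Y$ copies of $(1,0)$, and of $X+Y-c$ copies of $(1,1)$.

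Suppose that $X\ge c$. We claim that every vector $(x,y)$ in the multiset has $x\ge y$. Otherwise, as $X\ge Y$, there are vectors $(x,y)$ and $(x',y')$ with $x>y$ and $x'<y'$. Then
\[
xy'-x'y\ \ge\ (y+1)(x'+1)-x'y\ =\ 1+x'+y .
\]
Compatibility forces these vectors to be $(1,0)$ and $(0,1)$. As above, all vectors then lie in $\{0,1\}^2$, so $X<c$, a contradiction. Therefore we can apply $(x,y)\mapsto(x-y,y)$ to all vectors. This map is injective, preserves compatibility and decreases $X+Y$, so the induction applies.
\end{proof}

\subsection{Proof of Theorems~\ref{t:conn} and~\ref{t:main}}
The skew shapes with $N$ boxes, $l$ rows and $c$ components give a finite nonempty set of symmetric functions. Let $A$ be one of these shapes for which $s_A$ is maximal in this set. We may replace one or two components of $A$ by the same number of connected shapes with the same total numbers of boxes and rows. By maximality, no such replacement strictly increases the product of their Schur functions.

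By Lemma~\ref{l:thin}, every component of $A$ is a ribbon. By Corollary~\ref{c:flip}, its path is stable. By Lemma~\ref{l:stable}, it is a diagonal ribbon $B_{\ba_i}$ or its rotation. By Lemma~\ref{l:cross}, the vectors $\ba_i$ are pairwise compatible. Their sum is $(N+c-l,\,l)$, since a ribbon has one box fewer than it has rows and columns together. This proves that the multiset in Theorem~\ref{t:main} exists, and it is unique by Lemma~\ref{l:unique}.

So our finite set has only one maximal element, which is therefore its maximum. This proves \eqref{eq:main}. The same argument describes every shape which attains the maximum, giving the equality conditions.

Finally, the maximal shape has $l$ rows and $N+c-l$ columns. By \eqref{eq:rc}, the maxima for different $l$ are incomparable. Taking $c=1$ gives Theorem~\ref{t:conn}. \qed

\subsection{Proof of Corollary~\ref{c:des}}
Let $r_D$ be the ribbon Schur function whose word has ones in the positions $D$. In each case, the number in question equals $\langle F,r_D\rangle$ for a Schur positive $F$ which does not depend on $D$.

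For tableaux of shape $\la$ we have $F=s_\la$, see \cite{Ges}. For a conjugacy class, $F$ is the Frobenius characteristic of a higher Lie module, see \cite{GR}. For permutations with $k$ inversions, use the Foata--Sch\"utzenberger theorem \cite{FS} and the Robinson--Schensted correspondence. They give $F=\sum_Ts_{\operatorname{sh}(T)}$, summed over standard tableaux of size $N$ with major index $k$. Now apply Theorem~\ref{t:conn}. \qed

\section{Final remarks and open problems}\label{s:fin}

\subsection{Cell transfer}
Lam and Pylyavskyy \cite{LP} proved monomial positive inequalities by transferring cells between labeled posets, and Theorem~\ref{t:local} is in the spirit of their work. Comparing the link patterns which fit two colorings is the method of \cite{LPP}, refined in \cite{CCPS}. In our setting that comparison is false: some link patterns fit the old coloring and not the new one. The additional point is Lemma~\ref{l:van}, which shows that their immanants vanish because the Jacobi--Trudi matrix is triangular.

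\subsection{Christoffel words}
Stability is a finite variant of Markoff's condition on infinite words, which is known to characterize balanced words, see \cite{Reu}. Lexicographic reversal arguments were used to find extremal continuants by Ramharter \cite{Ram} and by De Luca, Edson and Zamboni \cite{DEZ}. The uncrossing of ribbons resembles the resolution of crossing snake graphs \cite{CS}. For primitive vectors, compatibility is the familiar condition that two arcs on the once-punctured torus do not cross.

\subsection{Shapes in a rectangle}
One can fix the number $m$ of columns in place of the number of components. When $N<l+m$, is there a largest shape among all skew shapes with $N$ boxes in the $l\times m$ rectangle? For $N\ge\max\{l,m\}$, the natural candidate is the shape in Theorem~\ref{t:main} with $c=l+m-N$. Our moves do not decide this, since they never join two components.

\subsection{Larger minors}
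Theorem~\ref{t:rib} says that the $2\times2$ minors of the matrix $(r_{\bar uf})$ are Schur positive, when the rows $u$ are listed in decreasing order and the columns $f$ in increasing order. We do not know whether the same holds for the larger minors.

\end{document}
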